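\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Hardy}{\mathbf I}
\newcommand{\eps}{\varepsilon}
\newcommand{\BoxC}[2]{[#1,#2]_{\mathrm{Box}}}
\newcommand{\CE}[2]{[#1,#2]_{\mathrm{CE}}}

\title[The optimal power of the corner constant]{Carleson embedding on products of trees:\\ the optimal power of the corner constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Paparizos and Psaromiligkos proved that, on a product of $n$ trees, the Carleson embedding constant is at most $4^nK$ times the box constant, for every measure and every weight with corner constant $K$. We determine the true power of $K$ in every dimension. The best coefficient is $K^{\theta_n+o(1)}$, where $\theta_n=\frac13\bigl(1-(2/5)^{n-1}\bigr)$. Thus the exponent is $1/5$ on the bi-tree and $7/25$ on the tri-tree, and $1/3$ is the least exponent that works in all dimensions. The estimates are uniform in the depth and branching of the trees. We also improve the bounds for perturbations of product weights and for the capacitary test.
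\end{abstract}

\maketitle

\section{Introduction and main results}

How far apart can the box condition and the Carleson embedding be when the weight is only approximately of product type?

For product weights the two are equivalent. This was proved on the bi-tree in \cite{AMPVZ}, on the tri-tree in \cite{MPVZ}, and in all dimensions by Paparizos and Psaromiligkos \cite{PP}. For unrestricted weights the equivalence fails already in two parameters; see Carleson \cite{Car} and the later examples in \cite{HPV,MPV}. The main theorem of \cite{PP} connects these situations through a number $K$, the corner constant of the weight. It bounds the ratio of the embedding constant to the box constant by $4^nK$. This is sharp for $K=1$, and we know of no better rate for large $K$ in the literature. In this paper we find the optimal exponent of $K$.

The proof in \cite{PP} compares traces of powers of matrices. We start from an entropy form of that comparison, but use it only for preliminary polynomial bounds. The improvement has two other sources. If the embedding constant is large, the boxes over a typical point nearly form an antichain, so they have many more meets and joins than elements. Moreover, the box condition forces these joins to carry extra mass. The main difficulty is to prove the second fact with no loss in the depth of the trees.

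\subsection*{Trees, measures, and the corner condition}

Let $T^n=T_1\times\dots\times T_n$, where each $T_j$ is a finite rooted tree whose root is its largest vertex, and order $T^n$ coordinatewise. Put
\[
\Hardy g(\alpha)=\sum_{\beta\ge\alpha}g(\beta),\qquad
\Hardy^*g(\alpha)=\sum_{\beta\le\alpha}g(\beta).
\]
For $w,\mu:T^n\to[0,\infty)$, we denote by $\BoxC w\mu$ and $\CE w\mu$ the best constants in
\[
\Hardy^*\bigl(w(\Hardy^*\mu)^2\bigr)\le\BoxC w\mu\,\Hardy^*\mu,
\qquad
\sum_{T^n}w\,|\Hardy^*(f\mu)|^2\le\CE w\mu\sum_{T^n}|f|^2\mu .
\]
One always has $\BoxC w\mu\le\CE w\mu$. Two vertices $\alpha,\beta$ with a common descendant have a coordinatewise minimum $\alpha\wedge\beta$ and maximum $\alpha\vee\beta$. The weight satisfies the \emph{corner condition} with constant $K\ge1$ if, for all such pairs,
\begin{equation}\label{eq:corner}
w(\alpha)w(\beta)\le K\,w(\alpha\wedge\beta)\,w(\alpha\vee\beta).
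\end{equation}
Let $\mathcal C_n(K)$ be the least number such that
\[
\CE w\mu\le\mathcal C_n(K)\,\BoxC w\mu
\]
for all $n$-trees, all measures $\mu$, and all weights satisfying \eqref{eq:corner}. By \cite[Theorem~1.2]{PP},
\begin{equation}\label{eq:PP}
\mathcal C_n(K)\le\bigl(2+(2^n-2)\sqrt K\bigr)^2\le4^nK .
\end{equation}
Define
\begin{equation}\label{eq:theta}
\theta_n=\frac13\Bigl(1-\Bigl(\frac25\Bigr)^{n-1}\Bigr),
\qquad\text{so that}\qquad \theta_1=0,\quad 5\theta_n=1+2\theta_{n-1}.
\end{equation}

\begin{theorem}\label{thm:main}
For every $n\ge2$ and $\eps>0$ there is a constant $C_{n,\eps}$ such that
\[
\mathcal C_n(K)\le C_{n,\eps}\,K^{\theta_n+\eps}\qquad(K\ge1).
\]
In particular, $\CE w\mu\le C_nK^{1/3}\BoxC w\mu$ under \eqref{eq:corner}.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every $n\ge2$ there is $c_n>0$ such that $\mathcal C_n(K)\ge c_nK^{\theta_n}$ for all $K\ge1$.
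\end{theorem}

Hence $\log\mathcal C_n(K)/\log K\to\theta_n$, and no exponent below $1/3$ works in all dimensions. We do not know whether the $\eps$ in Theorem~\ref{thm:main} can be removed, and we make no attempt to estimate $C_{n,\eps}$.

Both theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:cap} contains the two applications.

\section{Proof of the Main Result}\label{sec:proofs}

Suppose that Theorem~\ref{thm:main} fails. By \eqref{eq:PP}, there are $\theta>\theta_n$ and a sequence of trees, weights and measures with
\begin{equation}\label{eq:contra}
K\to\infty,\qquad \BoxC w\mu=1,\qquad K^\theta\le\Lambda:=\CE w\mu\le4^nK .
\end{equation}
We work along this sequence, passing to subsequences when needed, and all assertions are for large $K$. ``Fixed'' means independent of $K$. Constants $C,c>0$ depend only on $n$, while $O(\cdot)$ may depend on all fixed parameters.

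For $S\subseteq[n]=\{1,\dots,n\}$ we always split two vertices along $S$ and $S^c$ as
\[
\alpha=(a,v),\quad\beta=(u,b),\qquad\text{and set}\qquad\gamma=(u,v),\quad\eta=(a,b).
\]
We write $\alpha\prec_S\beta$ if $a\le u$ and $b\le v$. This is a partial order, and $\alpha\prec_S\beta$ implies $\gamma=\alpha\vee\beta$ and $\eta=\alpha\wedge\beta$.

\subsection*{The extremal Markov chain}

Let $f\ge0$ be an extremal function for the embedding, with $\|f\|_{L^2(\mu)}=1$. Put $m=\Hardy^*\mu$ and $h=\Hardy^*(f\mu)$. Then $\Hardy(wh)=\Lambda f$ on the support of $\mu$. Call $x$ a \emph{point} if $\mu(x)f(x)>0$, and call $\xi$ a \emph{box} if $w(\xi)h(\xi)>0$. By \eqref{eq:corner}, the boxes above a point are closed under $\wedge$ and $\vee$. The probability measure
\[
\pi(x,\xi)=\Lambda^{-1}\mu(x)f(x)w(\xi)h(\xi)\ind_{\{x\le\xi\}}
\]
has marginals and conditionals, for $x\le\xi$,
\[
\pi(x)=\mu(x)f(x)^2,\quad \pi(\xi)=\frac{w(\xi)h(\xi)^2}\Lambda,\quad
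\pi(\xi|x)=\frac{w(\xi)h(\xi)}{\Lambda f(x)},\quad \pi(x|\xi)=\frac{\mu(x)f(x)}{h(\xi)} .
\]
These are the transitions of the usual Markov chain attached to a Perron eigenvector \cite{Par}. On triples we put $\pi(x,\alpha,\beta)=\pi(x)\pi(\alpha|x)\pi(\beta|x)$. For $Z\subseteq[n]$ and $x\le\xi$ define
\[
r(x,\xi)=\frac{f(x)m(\xi)}{h(\xi)},\qquad
U_Z(\xi)=\sum_{\xi'\ge\xi,\ \xi'_Z=\xi_Z}w(\xi')h(\xi'),\qquad
Y_Z(x,\xi)=\frac{\Lambda f(x)\pi(\xi_Z|x)}{U_Z(\xi)} .
\]
Thus $1/Y_Z(x,\xi)$ is the mass that $\pi(\cdot|x,\xi_Z)$ gives to $\{\xi'\ge\xi\}$. In particular $Y_Z\ge1$.

\begin{lemma}\label{lem:box}
We have $\E_\pi(1/r)\le1$ and, for $s>0$,
\[
\pi\{\alpha\le\beta,\ r(x,\alpha)\ge s,\ r(x,\beta)\le2s\}\le\frac2{\Lambda s}.
\]
\end{lemma}

\begin{proof}
The first claim holds because $\pi(x|\xi)/r(x,\xi)=\mu(x)/m(\xi)$. The second follows from
\[
\E_\pi\Bigl[\ind_{\{\alpha\le\beta\}}\frac{r(x,\alpha)^2}{r(x,\beta)}\Bigr]
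=\sum_\beta\pi(\beta)\sum_{\alpha\le\beta}\frac{w(\alpha)m(\alpha)^2}{\Lambda\,m(\beta)}\sum_{x}\pi(x|\alpha)\le\frac1\Lambda ,
\]
where the sums run over boxes and the last step is the box condition.
\end{proof}

We write $H$ for entropy and $I$ for mutual information. The symbols $p(\cdot)$ and $p(\cdot|\cdot)$ denote the mass functions of the random variables at hand, evaluated at those variables. A \emph{random path} is a random alternating sequence of points and boxes in which each point lies below the adjacent boxes. Its relative entropy with respect to the stationary chain above is denoted by $D(\cdot)$; for instance $D(x,\xi)=\E\log\bigl(p(x,\xi)/\pi(x,\xi)\bigr)$. For any further variable $W$ we put
\[
D(\xi|x,W)=\E\log\frac{p(\xi|x,W)}{\pi(\xi|x)}=D(\xi|x)+I(\xi;W|x),
\]
and we define $D(x|\xi,W)$ likewise. These quantities are nonnegative and obey the chain rule. The next lemma is an entropy version of \cite[Lemma~2.2]{PP}, with the additional term $I(a;v|\omega)$.

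\begin{lemma}\label{lem:exchange}
For a random path $(x',\alpha,x,\beta,x'')$ with $\alpha\prec_S\beta$,
\begin{equation}\label{eq:exch}
D(x',\gamma,x'')+D(\eta|x)\le D(x',\alpha,x,\beta,x'')+\log K+H(\eta|x',\gamma,x'')-H(\eta|x).
\end{equation}
Suppose in addition that $\alpha_Z=\beta_Z=:z$, and that $x'$ and $x''$ are drawn independently from the laws of $x$ given $\alpha$ and given $\beta$, respectively. Put $\omega=(x,z)$ and
\begin{equation}\label{eq:Theta}
\Theta=D(x,\alpha)+D(x,\beta)+I(\alpha;\beta|\omega).
\end{equation}
Then
\begin{equation}\label{eq:exch2}
D(x',\gamma,x'')+D(\eta|x)+I(a;v|\omega)\le\log K+2\Theta .
\end{equation}
\end{lemma}

\begin{proof}
The reference probability of the path is
\[
\Lambda^{-2}\mu(x')f(x')\,w(\alpha)\mu(x)w(\beta)\,\mu(x'')f(x'')\le K\,\pi(x',\gamma)\pi(x''|\gamma)\,\pi(\eta|x)\pi(x|\eta).
\]
Since $(\gamma,\eta)$ determines $(\alpha,\beta)$, the entropy of the path is at most
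$H(x',\gamma,x'')+H(\eta|x',\gamma,x'')+H(x|\eta)$. Taking expected logarithms and using $D(x|\eta)\ge0$ gives \eqref{eq:exch}.

In the second situation $(x',\alpha)$ has the law of $(x,\alpha)$, and $(x'',\beta)$ has the law of $(x,\beta)$. Therefore
\begin{align*}
D(x',\alpha,x,\beta,x'')&\le2D(x,\alpha)+2D(x,\beta)+H(z|x)+I(\alpha;\beta|\omega),\\
H(\eta|x',\gamma,x'')&\le H(a|x',z,v)+H(b|x'',z)=H(a|\omega,v)+H(b|\omega),\\
H(\eta|x)&\ge H(z|x)+H(a|\omega)+H(b|\omega)-I(\alpha;\beta|\omega).
\end{align*}
Substitution in \eqref{eq:exch} gives \eqref{eq:exch2}.
\end{proof}

\subsection*{Thin measures}

A \emph{grid} is a product of $n$ finite totally ordered sets, such as the set of ancestors of a point. For a probability $P$ on a grid, let $P_S$ be its marginal on the coordinates in $S$, and put $\kappa(P)=(P\otimes P)\{\alpha\le\beta\}$.

\begin{definition}
The measure $P$ is \emph{$R$-thin} if, for every $S\subseteq[n]$,
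\[
(P\otimes P)\{\alpha\prec_S\beta\}\le1/R\qquad\text{or}\qquad(P_S\otimes P_{S^c})(\operatorname{supp}P)\le1/R .
\]
\end{definition}

\begin{lemma}\label{lem:thin}
Let $\eps>0$, $N\ge N_0(n,\eps)$ and $\kappa(P)\le1/N$. Let $R_1,\dots,R_{n-1}\ge1$ have product at most $N^{1-\eps}$. Then for some $i\le n-1$ there is an $R_i$-thin probability $P'\le N^\eps R_1\cdots R_{i-1}P$.
\end{lemma}

\begin{proof}
Let $g=(g_1,\dots,g_n)$ be a product of nondecreasing maps. A probability bounded by $Mg_*P$ is the image of one bounded by $MP$, and a measure is $R$-thin if its image is. So we may replace $P$ by such images. In this proof $o(1)$ refers to $N\to\infty$.

\emph{Step 1: a small grid.} Take $g_j(t)=\lfloor NP\{\alpha_j<t\}\rfloor+\lfloor NP\{\alpha_j\le t\}\rfloor$. A fibre of $g_j$ with more than one element has mass less than $1/N$. Hence we may assume that $P$ lives on the integer points of $[0,2N]^n$, with $\kappa(P)\le(n+1)/N$.

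\emph{Step 2: an antichain.} Put $T=2^{\lceil\sqrt{\log N}\rceil}$ and $M=4(1+\log_2 2N)^n$. Consider measures on pairs $\alpha\le\beta$ with $\|\beta-\alpha\|_\infty\ge T$ whose two marginals have sum at most $P$. Choose one, $\lambda$, of maximal mass.

Suppose this mass exceeds $1/4$. Let $t_j$ be the largest power of two not exceeding $\max(1,\beta_j-\alpha_j)$. Restrict $\lambda$ to the most likely value of $(t_j)$, and let $P^-,P^+\le MP$ be the normalized lower and upper marginals. Put $g(\alpha)=(\lfloor\alpha_j/t_j\rfloor)_j$. If $(\alpha,\beta)$ is a retained pair, then $g(\alpha')\le g(\alpha)$ implies $\alpha'\le\beta$. Thus
\[
\kappa(g_*P^-)\le(P^-\otimes P^+)\{\alpha'\le\beta\}\le M^2\kappa(P).
\]
Replace $P$ by $g_*P^-$ and repeat. Each round shortens a side of the grid by a factor of at least $T$. So there are $O(\sqrt{\log N})$ rounds, and the accumulated factors are $N^{o(1)}$.

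When the mass of $\lambda$ is at most $1/4$, subtract both marginals from $P$. What remains has mass at least $1/2$, and by maximality its support contains no pair of the above kind. Its restriction to the heaviest residue class modulo $T\mathbb Z^n$ is therefore supported on an antichain. Normalize this restriction, discard the atoms larger than twice its $\kappa$ (their total mass is at most $1/2$), and normalize again. At a total cost $N^{o(1)}$, we have a probability $P^1$ on an antichain with all atoms at most $N^{-1+o(1)}$.

\emph{Step 3: splitting the coordinates.} Suppose we have a probability $P^i\le R_1\cdots R_{i-1}P^1$ and sets $\varnothing=B_0\subsetneq\dots\subsetneq B_i=[n]$ such that the projection of $\operatorname{supp}P^i$ to each $B_k$ is an antichain. This holds for $i=1$. The atoms of $P^i$ are less than $1$, so there is a first $k$ for which the projection is not a singleton. Put $B=B_k\setminus B_{k-1}$. The projection to $B$ is an antichain with at least two elements. Hence $|B|\ge2$ and $i\le n-1$.

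If for some nonempty $B'\subsetneq B$ the marginal $P^i_{B'}$ gives mass at least $1/R_i$ to an antichain, condition on that antichain, insert the set $B_{k-1}\cup B'$, and pass to $i+1$. This cannot go on forever, so at some stage there is no such $B'$. We claim that $P^i$ is then $R_i$-thin. If $B\subseteq S$ or $B\subseteq S^c$, then $\alpha\prec_S\beta$ forces $\alpha_B=\beta_B$. This has probability at most $1/R_i$, because singletons are antichains. Otherwise take $B'=B\cap S$. The elements of the support with a given $\alpha_{S^c}$ project to an antichain in the coordinates $B'$, which gives the second alternative.
\end{proof}

\subsection*{Polynomial bounds}

\begin{lemma}\label{lem:tails}
Let $X$ be $r$ or one of the $Y_Z$. Then $\pi\{X\ge s\}\le CKs^{-c}$ for $s\ge1$, and every random path $(x,\xi)$ satisfies
\[
\E\log X(x,\xi)\le C\bigl(D(x,\xi)+\log K\bigr).
\]
\end{lemma}

\begin{proof}
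Let $(x,\xi)$ have law $\pi$, and let $\xi'$ be a conditionally independent copy of $\xi$ given $\omega=(x,\xi_Z)$. We claim that for every set $\mathcal B$ with $\sigma=\pi(\mathcal B)>0$,
\begin{equation}\label{eq:compar}
\PP\{(x,\xi),(x,\xi')\in\mathcal B,\ \xi\le\xi'\}\ge t^{-20^n-4},\qquad t=K/\sigma .
\end{equation}
Suppose not. By Markov's inequality, on a set of $\omega$ of probability at least $\sigma/4$ we have $\pi(\mathcal B|\omega)\ge\sigma/2$ and $\kappa(\pi(\cdot|\omega,\mathcal B))\le t^{-20^n}$. Apply Lemma~\ref{lem:thin} with $N=t^{20^n}$, $\eps=20^{-n}$ and $R_i=t^{20^i}$ to get thin measures $P'_\omega$. On a set of $\omega$ of probability at least $c\sigma$, the index $i$ is the same and one relation $\prec_S$ has $P'_\omega\otimes P'_\omega$-measure at least $2^{-n}$.

Condition $\omega$ on this set, and draw $(\alpha,\beta)$ from $P'_\omega\otimes P'_\omega$ conditioned on $\alpha\prec_S\beta$. Then $I(\alpha;\beta|\omega)\le n\log2$, and both $(x,\alpha)$ and $(x,\beta)$ have law at most $Ct^3R_1\cdots R_{i-1}\pi$. Given $\omega$, thinness shows that the product of the laws of $a$ and $v$ assigns mass at most $4^n/R_i$ to the support of $\alpha$. So $I(a;v|\omega)\ge\log(R_i/4^n)$. Now \eqref{eq:exch2} gives $R_i\le Ct^{13}(R_1\cdots R_{i-1})^4$, which is false. This proves \eqref{eq:compar}.

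For $\mathcal B=\{Y_Z\ge s\}$ the left side of \eqref{eq:compar} is at most $1/s$. For $Z=\varnothing$ and $\mathcal B=\{s\le r<2s\}$ it is at most $2/s$, by Lemma~\ref{lem:box}. The tail bounds follow. They give $\E_\pi X^{c/2}\le CK$, and by Jensen's inequality $\frac c2\E\log X\le D(x,\xi)+\log\E_\pi X^{c/2}$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $\alpha,\beta$ be random boxes above a random point $x$, with $\alpha_Z=\beta_Z$, and let $\Theta$ be given by \eqref{eq:Theta}. Then
\[
D(x,\alpha\wedge\beta)+D(x,\alpha\vee\beta)\le C(\Theta+\log K).
\]
\end{lemma}

\begin{proof}
Conditioning on $S=\{j:\alpha_j\le\beta_j\}$ increases $\Theta$ by at most $C$ on average, and $D$ is convex. So assume $\alpha\prec_S\beta$, and take $x',x''$ as in \eqref{eq:exch2}. That inequality bounds $D(x,\eta)$, $D(x',\gamma)$ and $D(x'',\gamma)$ as required. On its support, $\pi(x,\gamma)$ is a function of $x$ times a function of $\gamma$. Hence
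\begin{align*}
D(x,\gamma)-D(x'',\gamma)&=H(v|x'',u,z)-H(v|x,u,z)\\
&\le-\E\log\pi(v|x'',z)-H(v|\omega)+\Theta .
\end{align*}
With $Z'=Z\cup S^c$ we have
\[
\Lambda f(x'')\pi(v,z|x'')\ge U_{Z'}(\gamma)=\Lambda f(x')\pi(v,z|x')/Y_{Z'}(x',\gamma).
\]
Since $(x',z)$ and $(x'',z)$ have the same law, it follows that
\[
-\E\log\pi(v|x'',z)\le-\E\log\pi(v|x',z)+\E\log Y_{Z'}(x',\gamma).
\]
The first term on the right is at most $H(v|\omega)+D(x,\alpha)$. Lemma~\ref{lem:tails} bounds the second.
\end{proof}

\subsection*{Fans of boxes}

In this subsection $S$ is a fixed nonempty proper subset of $[n]$, and $\prec$ means $\prec_S$.

\begin{definition}
A \emph{fan} is a random tuple $F=(x;\alpha^1\prec\dots\prec\alpha^\ell)$ of a point and boxes above it, with the following properties. The length $\ell$ is nonrandom and at least $K^\delta$ for some fixed $\delta>0$. All $r(x,\alpha^i)$ lie in one nonrandom interval $[s,2s)$. Finally,
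\begin{equation}\label{eq:fan}
\sum_{i\ne i'}\operatorname{Law}(x,\alpha^i,\alpha^{i'})\le K^3\pi .
\end{equation}
To \emph{refine} a fan is to condition on an event and select a subsequence of the boxes. The \emph{cost} of the refinement is the reciprocal of the probability of the event.
\end{definition}

A refinement multiplies the left side of \eqref{eq:fan} by at most its cost. If two realizations of a fan share a box, the values of $f$ at their points differ by at most a factor $2$.

Two realizations sharing a box could, a priori, move away from it on very different scales. The next proposition says that often they do not. It is what makes Theorem~\ref{thm:main} independent of the depth.

\begin{proposition}\label{prop:fan}
Fix $0<\eps<1$, and let $F$ be a fan satisfying \eqref{eq:fan} with $K^2$ in place of $K^3$. Along a subsequence, there is a map $\tau$ from boxes to $\prod_{j\notin S}T_j$ such that, with probability at least $K^{-\eps}$, some $i>1$ satisfies
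\[
\alpha^{i-1}_{S^c}\le\tau(\alpha^i)\le\alpha^1_{S^c}.
\]
\end{proposition}

We need three lemmas.

\begin{lemma}\label{lem:reach}
There are fixed numbers $0=A_0\le A_1\le\cdots$ and maps $\Psi^k$ from boxes to $\prod_{j\in S}T_j$, with $\beta_S\le\Psi^0(\beta)\le\Psi^1(\beta)\le\cdots$, that have the following property. For each $k$, outside a set of triples of $\pi$-measure at most $K^{-4}$, the relation $\alpha\prec\beta$ implies
\begin{gather}
U_{S^c}(\Psi^k(\beta),v)\ge K^{-A_{k+1}}\Lambda f(x)\pi(v|x),\label{eq:reach}\\
\Psi^k(\beta)\le\Psi^{k+1}(\alpha).\label{eq:reach2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\rho_\beta$ be the probability proportional to $wh$ on $\{\xi\ge\beta:\xi_{S^c}=b\}$. For $j\in S$, let $\Psi^k_j(\beta)$ be the highest $t\ge\beta_j$ with $\rho_\beta\{\xi_j\ge t\}\ge K^{-A_k}$. Since $U_{S^c}(\alpha)\le\Lambda f(x)\pi(v|x)$, inequality \eqref{eq:reach} implies \eqref{eq:reach2}.

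Suppose that the triples with $\alpha\prec\beta$ violating \eqref{eq:reach} have measure greater than $K^{-4}$, and condition on them. For $j\in S$, draw $\xi^j$ independently from $\rho_\beta$ conditioned on $\xi_j\ge\Psi^k_j(\beta)$. Given all the other variables, the law of $\xi^j$ is at most $K^{A_k}Y_{S^c}(x,\beta)\,\pi(\cdot|x,b)$. Put $B=(A_k+1)\log K$. By Lemma~\ref{lem:tails},
\[
D(x,\xi^j)+I\bigl(\xi^j;(\xi^{j'})_{j'\ne j}\,\big|\,x,b\bigr)\le CB .
\]
Repeated use of Lemma~\ref{lem:join} with $Z=S^c$ gives $D(x,\xi)\le CB$ for $\xi=\bigvee_j\xi^j$. Also $I(\alpha;\xi|x)\le I(\alpha;\beta|x)\le4\log K$. So Lemma~\ref{lem:join} with $Z=\varnothing$, followed by Lemma~\ref{lem:tails}, gives $\E\log Y_{S^c}(x,\alpha\vee\xi)\le CB$. But $\alpha\vee\xi=(\xi_S,v)$ with $\xi_S\ge\Psi^k(\beta)$, so the failure of \eqref{eq:reach} forces $Y_{S^c}(x,\alpha\vee\xi)>K^{A_{k+1}}$. This is impossible if we choose $A_{k+1}>C(A_k+1)$.
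\end{proof}

The \emph{members} of a fan are the boxes that occur in it with positive probability. We join two members by an edge if they can occur together, and use the resulting graph distance. The next proof is in the spirit of the entropy criterion for the Liouville property \cite{KV}. It ends with the correlated sampling method of Broder, Kleinberg--Tardos and Holenstein; see \cite{BGH}.

\begin{lemma}\label{lem:stable}
For $\eps>0$ there is $\varrho=\varrho(n,\eps)\in\mathbb N$ with the following property. For every fan, one can assign to each member $\beta$ a vertex $G(\beta)\ge\beta$ so that
\begin{enumerate}
\item each $G_j(\beta)$ is the $j$th coordinate of a member within distance $\varrho$ of $\beta$;
\item $\PP\{G(\alpha^i)=G(\alpha^{i'})\}\ge K^{-\eps}$ for uniformly random $i\ne i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here the subscripts of $x$ and $\beta$ denote time. Let $\dots,\beta_0,x_0,\beta_1,x_1,\dots$ be the stationary process in which $(\beta_t,x_t,\beta_{t+1})$ has the law of $(\alpha^i,x,\alpha^{i'})$, and in which past and future are independent given $\beta_t$. It is reversible. Let $N=N(n,\eps)$ be a large integer. ``Bounded'' will mean bounded in terms of $n$ and $N$.

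\emph{Step 1: records are rare.} Consecutive boxes have a common descendant. So, in each coordinate, the one of $\beta_0,\dots,\beta_{t-1}$ with least depth lies above the others. Call $t$ a \emph{record} if $\beta_t$ is strictly higher than all of them in some coordinate. For one coordinate, let $q_t(\beta_0)$ be the conditional probability that $\beta_1,\dots,\beta_t$ are all strictly deeper than $\beta_0$. By reversibility, $\E q_t^2$ is the probability that the depth has a strict minimum over $[-t,t]$ at time $0$. Such times are more than $t$ apart, so $\E q_t^2\le1/(t+1)$. The probability of a record in this coordinate at time $t$ is thus $\E q_t\le t^{-1/2}$. Consequently there is a set $\mathcal R$ with $|\mathcal R|\le4n\sqrt N$ such that the event $\mathcal E_0$, that the set of records in $[1,N]$ is $\mathcal R$, has probability at least $2^{-N-1}$.

\emph{Step 2: states.} A variable $W$, possibly using extra randomness, is \emph{adapted at time $t$} if it is independent of $(x_t,\beta_{t+1},x_{t+1},\dots)$ given $\beta_t$. After conditioning on any event of probability bounded below, such a variable satisfies
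\begin{equation}\label{eq:adapted}
I(W;x_t,\beta_{t+1}|\beta_t)=O(1),\qquad
D(x_t|\beta_t,W)+D(\beta_{t+1}|x_t,\beta_t,W)\le4\log K .
\end{equation}
Indeed, the conditioning has bounded relative entropy. By \eqref{eq:fan}, the unconditioned transition has density at most $K^3\pi(\beta_t)/\PP(\beta_t)$ with respect to the reference transition, and $\pi(\beta_t)/\PP(\beta_t)$ has mean at most $1$. In particular $I(W;\beta_{t+1}|x_t)\le4\log K$.

A \emph{state at time $t$} consists of a pair $(\Gamma,\zeta)$ adapted at time $t$ and an event $\mathcal E\subseteq\mathcal E_0$ of probability bounded below. On $\mathcal E$ we require that $\Gamma$ is a box above $\beta_0,\dots,\beta_t$, that $\zeta$ is a member at bounded distance from $\beta_t$, and that each coordinate of $\Gamma$ comes from a member at bounded distance from $\beta_t$. All entropies attached to the state are computed under $Q=\PP(\cdot|\mathcal E)$. Its \emph{energy} is
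\[
\Phi=D(x_t,\Gamma)+D(x_t|\Gamma,\zeta)\ge0 .
\]
We start at time $0$ with $\Gamma=\zeta=\beta_0$ and $\mathcal E=\mathcal E_0$, so that $\Phi\le C\log K$. All energies below will be bounded multiples of $\log K$.

\emph{Step 3: between records.} If $(t,t']\subseteq[1,N]$ misses $\mathcal R$, a state at time $t$ is also a state at time $t'$. For $W=\Gamma$ and for $W=(\Gamma,\zeta)$,
\[
D(x_t|W)=I(x_t;W)+D(x_t)+\E\log\bigl(f(x_t)h(\Gamma)\bigr).
\]
The last two terms change by at most $C\log K$ when $t$ is replaced by $t'$. By \eqref{eq:adapted},
\begin{gather*}
I(\beta_{t+1};W)\le I(x_t;W)+4\log K,\qquad I(x_{t'};W)\le I(\beta_{t'};W)+O(1),\\
I(\beta_{k+1};W)\le I(\beta_k;W)-I(\beta_k;W|\beta_{k+1})+O(1)\qquad(t<k<t').
\end{gather*}
Hence the energy at time $t'$ is at most
\begin{equation}\label{eq:drop}
\Phi+C\log K-\sum_{t<k<t'}I(\beta_k;\Gamma|\beta_{k+1}).
\end{equation}

\emph{Step 4: passing a record.} We show that a state at time $t$ yields one at time $t+1$ with energy at most $\Phi+C\log K$. Conditioning on a set $S'$ with $\Gamma\prec_{S'}\beta_{t+1}$ raises the energy by at most $C$ on average. Energies are nonnegative and $\Phi/\log K$ is bounded. So, after discarding the values of $S'$ of sufficiently small fixed probability, we can shrink $\mathcal E$ to make $S'$ constant while raising the energy by at most $\log K$.

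Draw $(x_t^*,\beta_{t+1}^*,x_{t+1}^*,\beta_{t+2}^*)$, with fresh randomness, from the $Q$-law of the unstarred tuple given $(\Gamma,\zeta)$. Under $Q$ the two tuples are exchangeable. Apply \eqref{eq:exch} to the path $(x_t^*,\Gamma,x_t,\beta_{t+1},x_{t+1})$, writing $\Gamma=(a,v)$ and $\beta_{t+1}=(u,b)$ along $S'$. We have
\[
D(x_t^*,\Gamma,x_t)\le D(x_t,\Gamma)+D(x_t|\Gamma,\zeta),
\]
so by \eqref{eq:adapted} this path has relative entropy at most $\Phi+C\log K$. Next, $H(a|x_t^*)=H(a|x_t)$ and $I(a;b|x_t)\le4\log K$. With $Z=[n]\setminus S'$,
\[
\pi(b|x_{t+1})\ge\frac{U_Z(\beta_{t+1})}{\Lambda f(x_{t+1})}\ge\frac{\pi(b|x_t)}{2Y_Z(x_t,\beta_{t+1})},
\]
so Lemma~\ref{lem:tails} gives $H(b|x_{t+1})\le H(b|x_t)+C\log K$. Altogether,
\begin{equation}\label{eq:record}
D(x_t^*,\gamma,x_{t+1})\le\Phi+C\log K,\qquad\gamma=\Gamma\vee\beta_{t+1}.
\end{equation}

Now $(\gamma,\beta^*_{t+1})$ is a state at time $t+1$, and $(\Gamma\vee\beta_{t+1}^*,\beta_{t+2}^*)$ is a state at time $t$. (Off $\mathcal E$, extend the sampling kernel arbitrarily and read $\vee$ as the least common ancestor.) Using exchangeability for the second, their energies are
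\[
\Phi_1=D(x_{t+1},\gamma)+D(x_{t+1}|\gamma,\beta^*_{t+1}),\qquad
\Phi_2=D(x_t^*,\gamma)+D(x_t^*|\gamma,\beta_{t+2}).
\]
By \eqref{eq:adapted} and exchangeability, $I(x_{t+1},\gamma;\beta^*_{t+1}|x_t^*)$ and $I(x_t^*,\gamma;\beta_{t+2}|x_{t+1})$ are at most $4\log K$. At this price we may replace $\beta^*_{t+1}$ by $x_t^*$ in $\Phi_1$, and $\beta_{t+2}$ by $x_{t+1}$ in $\Phi_2$. The chain rule and \eqref{eq:record} give
\[
\Phi_1+\Phi_2\le2D(x_t^*,\gamma,x_{t+1})+8\log K\le2\Phi+C\log K .
\]
So either $\Phi_1\le\Phi+(C+1)\log K$, as required, or $\Phi_2\le\Phi-\log K$. In the latter case we repeat the step with the second state. This can happen only a bounded number of times.

\emph{Step 5: the labels.} Run Steps 3 and 4 from time $0$ to time $N$. The total increase of energy is at most $C\sqrt N\log K$, while the sums in \eqref{eq:drop} contain at least $N/2$ terms in all. For large $N$ we therefore find a state and a time $k$ with $\Gamma\ge\beta_k,\beta_{k+1}$ on $\mathcal E$ and
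\[
I(\beta_k;\Gamma|\beta_{k+1})+I(\beta_{k+1};\Gamma|\beta_k)\le\tfrac\eps2\log K .
\]
Let $g_\beta$ and $g'_\beta$ be the $Q$-laws of $\Gamma$ given $\beta_k=\beta$ and given $\beta_{k+1}=\beta$, taken to be zero where undefined. Jensen's inequality gives $\E_Q\sum(g_{\beta_k}g'_{\beta_{k+1}})^{1/2}\ge K^{-\eps/4}$. By Cauchy--Schwarz,
\[
\E_Q\sum\min(g_{\beta_k},g'_{\beta_{k+1}})\ge\tfrac12K^{-\eps/2}.
\]
Take an independent sequence of uniform samples $(\xi,t)$ from $T^n\times[0,2]$. Let $G(\beta)$ be the first $\xi$ with $t<(g_\beta+g'_\beta)(\xi)$, and put $G(\beta)=\beta$ if $g_\beta+g'_\beta=0$. Then (1) holds, and $G(\beta)=G(\beta')$ with probability at least $\frac14\sum\min(g_\beta,g'_{\beta'})$. As $\PP(\mathcal E)$ is bounded below, some realization of $G$ satisfies (2).
\end{proof}

\begin{lemma}\label{lem:label}
The fan in Proposition~\ref{prop:fan} has a refinement of cost at most $K^{\eps/2}$, again a fan, for which there are a fixed $k$ and a map $\phi$ on the members with
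\[
\beta_S\le\phi(\beta)\le\Psi^k(\beta),\qquad\phi(\alpha^1)\ge\dots\ge\phi(\alpha^\ell).
\]
\end{lemma}

\begin{proof}
These properties survive refinement, so we construct $\phi_j$ for one $j\in S$ at a time. Let the current length be at least $K^\delta$. Put $\eps'=\min(\delta/4,\eps/4n)$ and $\varrho=\varrho(n,\eps')$. By \eqref{eq:fan}, at cost $1+o(1)$ we may assume that \eqref{eq:reach2} holds for all pairs $\alpha^i\prec\alpha^{i'}$ with $i<i'$ and for all $k<\varrho$.

For $k=0,\dots,\varrho-1$ in turn, apply the Erd\H os--Szekeres theorem \cite{ES} to the sequence $\Psi^k_j(\alpha^i)$ of ancestors of $x_j$. It has a nonincreasing subsequence of length at least $K^{\delta/4\varrho}$, or an increasing subsequence containing a fraction at least $K^{-\delta/4\varrho}$ of the terms. Refine according to the likelier alternative, at cost at most $2$. If this is the first alternative, take $\phi_j=\Psi_j^k$ and stop.

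If we never stop, we are left with a fan of length at least $K^{3\delta/4}$ along which all these sequences increase. Together with \eqref{eq:reach2}, this gives $\Psi^k_j(\beta')\le\Psi^{k+1}_j(\beta)$ for adjacent members in either order and all $k<\varrho$. Thus $\beta'_j\le\Psi_j^\varrho(\beta)$ whenever $\beta'$ is within distance $\varrho$ of $\beta$. The map $G$ of Lemma~\ref{lem:stable} therefore satisfies $\beta_j\le G_j(\beta)\le\Psi_j^\varrho(\beta)$. With probability at least $K^{-\eps'}/2$, it is constant on a fraction at least $K^{-\eps'}/2$ of the fan. Refine to these boxes and take $\phi_j=G_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fan}]
Pass to the refinement of Lemma~\ref{lem:label}, and fix $j\notin S$. An \emph{incidence} is a pair $e=(F,i)$ with $2\le i\le\ell$. Its natural law has $i$ uniform and independent of $F$. Its box is $\alpha^i$, and we attach to it the intervals
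\[
J(e)=[\alpha_j^{i-1},\alpha_j^1],\qquad\Delta(e)=[\alpha^i_j,\alpha_j^{i-1})
\]
of $T_j$. Let $\sigma$ be the probability that $J(e)\cap J(e')\ne\varnothing$, for two incidences that are conditionally independent given a common box. We claim that $\sigma$ does not tend to $0$.

Granting this, $\sigma$ is bounded below along a subsequence. Of two intersecting intervals, one contains the lower endpoint of the other. So there is a function $\tau_j$ with $\PP\{\tau_j(\alpha^i)\in J(e)\}\ge\sigma/2$. At bounded cost, refine to a fixed fraction of the boxes, all having this property. Then repeat with the next $j\notin S$. Passing to a subsequence of the boxes only shrinks the intervals $J$, so the proposition follows.

To prove the claim, suppose $\sigma\to0$. Fix a large $L$ and put $d=\lfloor\sqrt\ell\rfloor$. We construct $e_1,e_1',\dots,e_{L+1},e'_{L+1}$, giving $e_1$ the natural law.
\begin{itemize}
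\item From $e_t=(F,i)$ go to $e_t'=(F,i-i')$, with $i'$ uniform in $\{1,\dots,d\}$. Abort if $i-i'<2$.
\item Order the incidences with the same box as $e'_t$ by the lower endpoint of $J$, and represent their conditional law by a uniform rank in $[0,1]$. Choose a uniform rank among those representing $e'_t$, and subtract $1/4L$ from it to get $e_{t+1}$. Abort if the new rank is negative or if $J(e_{t+1})$ meets $J(e_t')$.
\end{itemize}
Both moves keep the distribution below the natural law. If $J(e_{t+1})$ meets $J(e'_t)$, it meets all the intervals of intermediate rank, so this has probability at most $4L\sigma$. The construction therefore succeeds with probability at least $3/4-o(1)$.

Let $x^1$ be the point of $e_1$, and let $\nu$ be the $j$th marginal of $\pi(\cdot|x^1)$. As long as we have not aborted, $J(e_{t+1})$ lies strictly below $J(e'_t)$. So the possible intervals $\Delta(e'_{t+1})$ are disjoint subsets of $\Delta(e_t')$. Counting aborted runs as zero, we get
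\begin{equation}\label{eq:small}
\E\,\nu(\Delta(e_L'))\le d^{-L}.
\end{equation}

For a successful run, let $x$ and $\beta$ be the point and the box of $e_{L+1}$, and let $\alpha\prec\beta$ be the box of $e'_{L+1}$. Then $[b_j,v_j]\subseteq\Delta(e'_L)$. Both $\phi$ and the coordinates in $S^c$ are nondecreasing along the run. Hence $x^1\le(\Psi^k(\beta),b)$. Also $f(x^1)\le2^Lf(x)$. Let $\mathcal V=\mathcal V(x,\beta)$ be the set of $v'\ge b$ for which \eqref{eq:reach} holds with $v'$ in place of $v$. For $v'\in\mathcal V$,
\[
\pi(v'|x^1)\ge\frac{U_{S^c}(\Psi^k(\beta),v')}{\Lambda f(x^1)}\ge2^{-L}K^{-A_{k+1}}\pi(v'|x).
\]
Outside a set of $\pi$-measure at most $2K^{-4}$, the triples with $\alpha\prec\beta$ satisfy
\[
v\in\mathcal V\qquad\text{and}\qquad\pi\{v'\in\mathcal V:v'_j\le v_j\,|\,x\}\ge K^{-4}.
\]
By \eqref{eq:fan}, our triple falls in the exceptional set with probability at most $2/K$. Hence $\nu(\Delta(e'_L))\ge2^{-L}K^{-A_{k+1}-4}$ with probability at least $1/2$. Since $k$ does not depend on $L$ and $d$ is at least a fixed positive power of $K$, this contradicts \eqref{eq:small} for large $L$.
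\end{proof}

\subsection*{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a small $\eps>0$. For random variables, $A\lesssim B$ means that $A\le K^{C\eps}B$ outside an event of probability $O(K^{-\eps})$. By Markov's inequality,
\begin{equation}\label{eq:markov}
g\ge0\ \text{ and }\ \sum_\xi g(\xi,\zeta)\le1\ \text{ for all }\zeta\quad\Longrightarrow\quad g(\xi,\zeta)\lesssim p(\xi|\zeta)
\end{equation}
for arbitrary random variables $\xi,\zeta$. In particular $p(\xi|\zeta)\lesssim p(\xi|\zeta,\zeta')$.

\emph{Step 1: thin pieces.} By Lemmas~\ref{lem:box} and~\ref{lem:tails}, there is $s\ge1/4$ such that $\mathcal B=\{s\le r<2s\}$ has $\pi(\mathcal B)\ge c/\log K$. Put $P_x=\pi(\cdot|x,\mathcal B)$. By Lemma~\ref{lem:box}, on a set of points of measure $K^{-o(1)}$ we have $\pi(\mathcal B|x)\ge K^{-o(1)}$ and $\kappa(P_x)\le K^{o(1)}/\Lambda$. For $1\le i\le n-1$ set
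\[
R_i=\Lambda^{(1-\eps)(\theta_{n-i+1}-\theta_{n-i})/\theta_n},\qquad q_i=\frac{K^{-\eps}}{R_1\cdots R_{i-1}} .
\]
The product of the $R_i$ is $\Lambda^{1-\eps}$. Also $1/q_i\le4^nK$, and $R_i\ge K^\eps$ if $\eps$ is small. For $x$ in the above set, Lemma~\ref{lem:thin} (with $\eps/2$) lets us subtract from $P_x$ a piece $q_iP'$, with $P'$ an $R_i$-thin probability. We can continue until half of the mass is used. Keep only the pieces with the index $i$ that carries the most mass in total, and write $q=q_i$, $R=R_i$. By \eqref{eq:theta},
\begin{equation}\label{eq:large}
(q\Lambda)^3R^2\ge K^{-3\eps}\Lambda^{(1-\eps)(5\theta_{n-i+1}-2\theta_{n-i})/\theta_n}=K^{-3\eps}\Lambda^{(1-\eps)/\theta_n}.
\end{equation}
We shall prove that
\begin{equation}\label{eq:goal}
(q\Lambda)^3R^2\le K^{1+C\eps}.
\end{equation}
For small $\eps$, these two inequalities contradict \eqref{eq:contra}.

Let $y$ consist of a point $x$ and one of its at most $1/q$ retained pieces $qP_y$, chosen with probability proportional to $\pi(x)$. Given $y$, draw boxes $\alpha,\beta,\dots$ independently from $P_y$. Then $r(x,\alpha)\in[s,2s)$, and
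\begin{equation}\label{eq:dom}
p(x,\alpha)\le K^{o(1)}\pi(x,\alpha),\qquad p(\alpha|y)\le K^{o(1)}q^{-1}\pi(\alpha|x).
\end{equation}
For each $S$, the variables $a,v,u,b,\gamma,\eta$ are defined whether or not $\alpha\prec_S\beta$, and $p$ always refers to the unconditioned law. Note that $(y,\gamma)$ and $(y,\eta)$ have the same law.

The event that $\alpha\prec_S\beta$ while $P_y$ satisfies the first alternative of thinness has probability at most $K^{-\eps}$. This disposes of $S=\varnothing$ and $S=[n]$. Under the second alternative, \eqref{eq:markov} gives $Rp(a|y)p(v|y)\lesssim p(\alpha|y)$, and likewise for $\beta$. Hence
\begin{equation}\label{eq:gain}
q^2R^2\,p(\gamma|y)\,p(\eta|y)\lesssim\pi(\alpha|x)\pi(\beta|x)\qquad\text{on }\{\alpha\prec_S\beta\}.
\end{equation}

\emph{Step 2: colours.} For $\xi\in\{\gamma,\eta\}$ put
\[
\tilde r(\xi)=\frac{m(\xi)p(y|\xi)}{\mu(x)},\qquad\text{and let}\qquad
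X=p(u|\alpha)\frac{U_\varnothing(\beta)}{U_S(\beta)}=\frac{p(u|\alpha)}{\pi(u|x)}\,\frac{Y_S(x,\beta)}{Y_\varnothing(x,\beta)} .
\]
We claim that on $\{\alpha\prec_S\beta\}$, outside probability $O(K^{-\eps})$, the numbers $\tilde r(\gamma)$, $\tilde r(\eta)$ and $X$ lie in $[K^{-C},K^C]$.

Condition on any event of probability at least $1/K$ contained in $\{\alpha\prec_S\beta\}$. By \eqref{eq:dom} and Lemma~\ref{lem:join}, the conditioned law has $D(x,\xi)\le C\log K$ for $\xi=\beta,\gamma,\eta$. So the logarithms of $r(x,\xi)$, $Y_Z(x,\xi)$ and $p(x|\xi)/\pi(x|\xi)$ have conditional mean at most $C\log K$. For the first two this is Lemma~\ref{lem:tails}; for the third, Gibbs' inequality bounds the mean by $D(x,\xi)$. As the event was arbitrary, each of these variables exceeds $K^C$ on a part of $\{\alpha\prec_S\beta\}$ of probability less than $1/K$. The claim now follows from
\[
q\lesssim\tilde r(\xi)\le r(x,\xi)\frac{p(x|\xi)}{\pi(x|\xi)},\qquad
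\frac{\pi(u|x)}{Y_S(x,\gamma)}\le\frac{U_S(\gamma)}{U_\varnothing(\alpha)}\lesssim p(u|\alpha)\lesssim p(u|y)\le K^2\pi(u|x).
\]
Here we used \eqref{eq:markov} and $\sum_{u\ge a}U_S(u,v)=U_\varnothing(\alpha)$.

The \emph{colour} of $(y,\alpha,\beta)$ records which of the intervals $[K^{k\eps},K^{(k+1)\eps})$, $k\in\mathbb Z$, contain the three numbers. Outside the exceptional event there is a fixed number $L$ of colours.

\emph{Step 3: two uses of the box condition.} Let $\xi,\xi'$ be conditionally independent copies of $\gamma$, equivalently of $\eta$, given $y$. On $\{\xi\le\xi'\}$, the box condition at $\xi'$ and \eqref{eq:markov} give
\[
\frac{w(\xi)m(\xi)^2}{m(\xi')}\lesssim p(\xi|\xi')=\frac{p(y|\xi')p(\xi|y)}{p(y|\xi,\xi')}\lesssim\frac{p(y|\xi')p(\xi|y)}{p(y|\xi)} .
\]
That is,
\begin{equation}\label{eq:nested}
w(\xi)m(\xi)\lesssim p(\xi|y)\,\tilde r(\xi')/\tilde r(\xi)\qquad\text{on }\{\xi\le\xi'\}.
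\end{equation}

Next let $(y',\alpha')$ be a conditionally independent copy of $(y,\alpha)$ given $\beta$, with point $x'$. We claim that
\begin{equation}\label{eq:mass}
m(\gamma)m(\eta)\gtrsim q\Lambda\,\frac{h(\alpha)h(\beta)}{f(x)^2}\qquad\text{on }\{\alpha'\le\gamma,\ p(u|\alpha')\le K^\eps p(u|\alpha)\}.
\end{equation}
Since $f(x')\le2f(x)$ and $r(x',\alpha')\ge1/4$,
\[
w(\alpha')m(\alpha')^2=\frac{\Lambda\pi(\alpha')r(x',\alpha')^2}{f(x')^2}\gtrsim\frac{\Lambda\,p(\alpha')}{f(x)^2}.
\]
On the other hand $p(v|\alpha',u)\lesssim p(v|\alpha',\beta)=p(v|\beta)$. So, on the event in \eqref{eq:mass}, the box condition at $\gamma$ gives
\[
\frac{w(\alpha')m(\alpha')^2}{m(\gamma)}\lesssim p(\alpha'|\gamma)=\frac{p(\alpha')p(u|\alpha')p(v|\alpha',u)}{p(\gamma)}\lesssim p(\alpha')\,\frac{p(u|\alpha)p(v|\beta)}{p(\gamma)} .
\]
By \eqref{eq:markov} again,
\[
\frac{p(u|\alpha)p(v|\beta)}{p(\gamma)}=\frac{p(\alpha,\beta)}{p(\alpha)p(\beta)}\cdot\frac{p(a|\gamma)p(b|\gamma)}{p(a,b|\gamma)}\lesssim\frac{p(\alpha,\beta)}{\pi(\alpha)\pi(\beta)},
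\qquad\frac{\mu(x)}{m(\eta)}\lesssim p(x|\alpha,\beta).
\]
Combining these estimates with \eqref{eq:dom}, we obtain
\[
m(\gamma)m(\eta)\gtrsim\frac{\Lambda\,\mu(x)\pi(\alpha)\pi(\beta)}{f(x)^2\,p(x,\alpha,\beta)}\gtrsim\frac{q\Lambda\,\mu(x)\pi(\alpha)\pi(\beta)}{f(x)^2\,\pi(x,\alpha,\beta)}=q\Lambda\,\frac{h(\alpha)h(\beta)}{f(x)^2}.
\]

\emph{Step 4: a configuration where both estimates apply.} Given $y$, draw $M=\lfloor K^{\eps/20}\rfloor$ independent boxes from $P_y$. With probability $1-o(1)$, no pair or quadruple of samples falls, for any $S$, in the exceptional events of Steps 1 and 2 or of \eqref{eq:nested}. Applying the Erd\H os--Szekeres theorem in each coordinate, we find $S$ and samples $\alpha^1\prec_S\dots\prec_S\alpha^\ell$ with $\ell\ge M^{2^{-n}}$.

Call a pair of indices $i<j$ \emph{regular} if its colour is shared by pairs $(i',j')$ and $(i'',j'')$ with $i'<i<i''<j''<j<j'$. Then $\alpha^i\vee\alpha^j\le\alpha^{i'}\vee\alpha^{j'}$ and $\alpha^i\wedge\alpha^j\le\alpha^{i''}\wedge\alpha^{j''}$. By \eqref{eq:nested}, the join and meet of a regular pair satisfy
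\begin{equation}\label{eq:regular}
w(\gamma)m(\gamma)\le K^{C\eps}p(\gamma|y),\qquad w(\eta)m(\eta)\le K^{C\eps}p(\eta|y).
\end{equation}
Among the pairs with a given colour and a given sum $i+j$, at most two are irregular. So there are at most $4L\ell$ irregular pairs.

Put $T=\lfloor\ell^{1/(L+2)}\rfloor$. For all but $o(\ell)$ indices $j$, we can choose regular pairs $(i_k,j)$ with $T^k\le j-i_k<2T^k$ for $k=1,\dots,L+1$. Two of these, with indices $k<k'$, have the same colour. A fixed fraction of the $j$ share $k$, $k'$ and this colour. Split $\{1,\dots,\ell\}$ into intervals of length $T^{k+1}$, and each interval into residue classes modulo $2T^k$. There are at most $4\ell/T$ cells. So one cell contains such indices $j_1<j_2<\cdots$, whose number is at least a fixed multiple of $T$. For $j=j_t$ with $t>1$ we have
\begin{equation}\label{eq:order}
i_{k'}<j_1\le j_{t-1}<i_k<j .
\end{equation}

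Condition on the likeliest $S$ and colour. By \eqref{eq:dom}, the boxes $\alpha^{j_t}$, truncated to a nonrandom length, form a fan to which Proposition~\ref{prop:fan} applies. Use it with $\eps/10$, recall \eqref{eq:order}, and sum over the at most $M^3$ positions of three samples. We find that three independent samples $\alpha,\tilde\alpha,\beta$ from $P_y$ have the following properties with probability at least $K^{-\eps/3}$:
\begin{itemize}
\item $\alpha\prec_S\beta$ and $\tilde\alpha\prec_S\beta$, and both pairs have the chosen colour;
\item the pair $(\alpha,\beta)$ satisfies \eqref{eq:regular};
\item $\tilde\alpha_{S^c}\le\tau(\beta)\le\alpha_{S^c}$.
\end{itemize}
Take two copies of $(y,\alpha,\tilde\alpha)$ that are conditionally independent given $\beta$. By Cauchy--Schwarz, both have these properties with probability at least $K^{-2\eps/3}$. Keep $(y,\alpha)$ from the first copy, and let $(y',\alpha')$ be the pair $(y,\tilde\alpha)$ of the second. Then $\alpha'_S\le u$ and $\alpha'_{S^c}\le\tau(\beta)\le v$, so $\alpha'\le\gamma$. Equality of colours gives $p(u|\alpha')\le K^\eps p(u|\alpha)$.

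The exceptional events have probability $O(K^{-\eps})$, so \eqref{eq:gain}, \eqref{eq:mass} and \eqref{eq:regular} all hold at some outcome. There, by \eqref{eq:corner},
\begin{align*}
q\Lambda^3\pi(\alpha|x)\pi(\beta|x)&=q\Lambda\,w(\alpha)w(\beta)\frac{h(\alpha)h(\beta)}{f(x)^2}
\le K^{1+C\eps}\,w(\gamma)m(\gamma)\,w(\eta)m(\eta)\\
&\le K^{1+C\eps}p(\gamma|y)p(\eta|y)\le K^{1+C\eps}\,\frac{\pi(\alpha|x)\pi(\beta|x)}{q^2R^2}.
\end{align*}
This is \eqref{eq:goal}.
\end{proof}

\subsection*{Sharpness}

As in the counterexamples of \cite{MPV} and \cite{AMPVZ}, we place the weight on many incomparable boxes over one point. The new feature is a lexicographic iteration, under which the corner constants do not multiply.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $\mathcal C_n(K)\ge1$, we may take $K$ large. A grid is an $n$-tree whose factors are paths. By induction on $n$ we construct on a grid a weight $w$ satisfying \eqref{eq:corner}, a function $g$, and a number $\rho$ such that
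\begin{equation}\label{eq:super}
1+\Hardy^*(wg^2)\le g\le\rho,\qquad \sum w\ge c\rho,\qquad cK^{\theta_n}\le\rho\le CK^{\theta_n}.
\end{equation}
This suffices. Indeed, the iterates of $m\mapsto1+\Hardy^*(wm^2)$, started from $0$, increase to a fixed point $m\le g$. Let $o$ be the least vertex and $\mu=\ind_{\{o\}}+wm^2$. Then $\Hardy^*\mu=m$, so $\BoxC w\mu\le1$. Testing with $\ind_{\{o\}}$ gives $\CE w\mu\ge\sum w$.

For $n=1$ take a single vertex, with $w=1/4$ and $g=\rho=2$. Now let $w,g,\rho$ be given on $T_1\times\dots\times T_{n-1}$, and note that $\sum w\le\sum wg^2\le\rho$. Put
\[
M=\bigl\lfloor(K/16\rho^3)^{1/5}\bigr\rfloor,\qquad\tilde\rho=8M\rho,\qquad
\lambda(k)=\begin{cases}1/(4M^2\rho),&k\le M,\\ 1/2,&k=M+1,\\ 1/(16M^3\rho^2),&k\ge M+2.\end{cases}
\]
Since $\theta_{n-1}<1/3$, we have $M\ge1$ for large $K$. By \eqref{eq:theta}, $\tilde\rho$ is comparable to $K^{\theta_n}$. The new factors are $\{1,\dots,M\}\times T_j$, ordered lexicographically, for $j<n$, and $\{1,\dots,M\}$ for $j=n$. Write $[s,t,z]=((s,z_1),\dots,(s,z_{n-1}),t)$ and define
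\[
\tilde w[s,t,z]=\lambda(s+t)\,w(z),
\]
with $\tilde w=0$ at all other vertices. Then $\sum\tilde w\ge\frac M2\sum w\ge c\tilde\rho$.

We check \eqref{eq:corner} for $[s,t,z]$ and $[s',t',z']$ with $s\le s'$. If $s=s'$, the factors $\lambda$ are the same on both sides, and the condition for $w$ applies. If $s<s'$ and $t\le t'$, the vertices are comparable. If $s<s'$ and $t>t'$, the meet and join are $[s,t',z]$ and $[s',t,z']$, so we need
\[
\lambda(s+t)\lambda(s'+t')\le K\lambda(s+t')\lambda(s'+t).
\]
Both arguments on the left lie strictly between those on the right. The inequality therefore holds with constant $1$ unless $s+t'<M+1<s'+t$. In that case it holds with constant $\frac14\cdot4M^2\rho\cdot16M^3\rho^2=16M^5\rho^3\le K$.

Finally put $\tilde g[s,t,z]=2$ if $s+t\le M$ and $\tilde g[s,t,z]=2g(z)$ if $s+t=M+1$. Put $\tilde g=\tilde\rho$ everywhere else. The sums of $\tilde w\tilde g^2$ over the three ranges of $s+t$ are at most $1$, $2M\rho$ and $4M\rho$. Hence $1+\Hardy^*(\tilde w\tilde g^2)$ is at most $2$ in the first range, at most $2+2\Hardy^*(wg^2)(z)\le2g(z)$ in the second, and at most $2+6M\rho\le\tilde\rho$ everywhere. This proves \eqref{eq:super} in dimension $n$.
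\end{proof}

\begin{remark}[Infinite trees]
The truncation in \cite[Remark~2.4]{PP} preserves \eqref{eq:corner}, does not increase the box constant, and recovers the embedding in the limit. So Theorem~\ref{thm:main} holds, with the same constants, for finite measures on products of locally finite rooted trees.
\end{remark}

\section{Capacity and perturbations of product weights}\label{sec:cap}

For $E\subseteq T^n$ let
\[
\operatorname{Cap}_w(E)=\inf\bigl\{\|g\|_{\ell^2}^2:g\ge0,\ \Hardy(\sqrt w\,g)\ge1\text{ on }E\bigr\},
\]
and let $C_{\mathrm{cap}}(w,\mu)$ be the best constant in $\mu(E)\le C_{\mathrm{cap}}(w,\mu)\operatorname{Cap}_w(E)$. The estimates in \cite[Theorem~3.2 and Remark~2.3]{PP} that correspond to the two below are linear in $K$ and in $L$.

\begin{corollary}
Let $n\ge2$ and $\eps>0$.
\begin{enumerate}
\item Under \eqref{eq:corner}, $\CE w\mu\le C_{n,\eps}K^{\theta_n+\eps}\,C_{\mathrm{cap}}(w,\mu)$.
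\item Suppose $w_0\le w\le Lw_0$, where $w_0$ is a product weight or, more generally, satisfies \eqref{eq:corner} with constant $1$. Then $\CE w\mu\le C_{n,\eps}L^{2\theta_n+\eps}\BoxC w\mu$. In particular, $\CE w\mu\le C_nL^{2/3}\BoxC w\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every weight satisfies $\BoxC w\mu\le4C_{\mathrm{cap}}(w,\mu)$, by \cite[Lemma~3.1 and the proof of Theorem~3.2]{PP}. In (2), the weight $w$ satisfies \eqref{eq:corner} with $K=L^2$. Both claims now follow from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
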